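\documentclass[11pt]{amsart}
\usepackage{fullpage, amsmath, amssymb}

\title{Quotients of $\mathbf{C}^3$ by irreducible subgroups of $\mathsf{SL}_3$ are smoothable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Spec}{\operatorname{\mathsf{Spec}}}
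\newcommand{\Sym}{\operatorname{\mathsf{Sym}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{abstract}
  We prove that $\bC^3/G$ is smoothable whenever the finite subgroup
  $G<\SL_3(\bC)$ acts irreducibly. The essential case is that of the
  trihedral groups $\bZ/r\rtimes\bZ/3$. Their quotients have non-isolated
  singularities of unbounded embedding dimension, and have triple covers
  which are rigid. We smooth them by deforming one relation between traces
  and lifting the remaining invariants along the Euclidean algorithm. We
  also find all finite $G<\SL_3(\bC)$ for which $\bC^3/G$ is smoothable and
  has irreducible singular locus.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
For a finite subgroup $G<\SL_3(\bC)$, smoothings of the Gorenstein
threefold $\bC^3/G$ (see \S\ref{ss:smoothings} for the definition) have
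been obtained in the following situations:
\begin{enumerate}
\item[(i)] Groups whose invariant ring has at most six generators. The
  quotient is then a complete intersection, a case classified in
  \cite{Wat80,WR}, or is defined by Pfaffians \cite{BE}; in either case one
  can perturb the equations (see \cite{KL} for Pfaffians).
\item[(ii)] Certain abelian groups. Here the quotient is toric, and
  deformations were constructed by Altmann \cite{Alt} and Filip \cite{Fil}.
  Corti, Filip, and Petracci \cite{CFP} proposed a combinatorial
  description of all the smoothing components.
\item[(iii)] Certain groups preserving a splitting $\bC^2\oplus\bC$. Here
  Joyce \cite[\S\S 3--4]{Joy} deforms the Kleinian singularity transverse
  to the invariant line, equivariantly for the remaining cyclic group.
\end{enumerate}
The groups in (ii) and (iii) act reducibly, while the invariant ring of an
irreducible group can need arbitrarily many generators. In this paper we
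construct smoothings for
\begin{enumerate}
\item[(iv)] All finite subgroups $G<\SL_3(\bC)$ which act irreducibly on
  $\bC^3$.
\end{enumerate}
The rest of this section gives precise statements and describes the
construction. The proofs occupy \S\S\ref{s:groups}--\ref{s:main3}.

\subsection{Smoothings}\label{ss:smoothings}
By a \emph{deformation} of an affine variety $X$ we mean a flat affine
morphism of finite type $\cX\to\Delta$, where $\Delta$ is a Zariski open
neighborhood of $0\in\bA^1=\Spec\bC[t]$, whose scheme-theoretic fiber over
$0$ is isomorphic to $X$. It is a \emph{smoothing} if all the other fibers
are smooth. In particular, it then smooths every analytic germ of $X$.

For $G<\SL_2(\bC)$ the quotient $\bC^2/G$ is a hypersurface, and has both a
crepant resolution and a smoothing. In dimension three a crepant
resolution still always exists \cite{Roa}, but a smoothing need not.
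Indeed, Schlessinger \cite{Sch} proved that a quotient singularity is rigid
if its singular locus has codimension at least three. The smoothing problem
for $\bC^3/G$ is therefore a problem about non-isolated singularities.

These singularities are the local models for Calabi--Yau orbifolds, and
Joyce \cite{Joy} studied their deformations for this reason. His analysis
assumes that the stabilizer of a general point of a singular curve is
normal in $G$, which forces $G$ to be reducible; he notes that the other
case is harder. More recently, the deformation theory of non-abelian
quotients was listed as an open question by Tian and Wang \cite{TW}, in
their study of the associated five-dimensional field theories. We prove

\begin{theorem}\label{t:main1}
  If $G<\SL_3(\bC)$ is finite and acts irreducibly on $\bC^3$, then
  $\bC^3/G$ is smoothable.
\end{theorem}

\subsection{Trihedral groups}
Let $x,y,z$ be the coordinates on $\bC^3$, let $\bT<\SL_3(\bC)$ be the
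diagonal torus, and let $\sigma$ be the cyclic permutation
$x\mapsto y\mapsto z\mapsto x$. For integers $a\geq0$ and $b\geq1$, let
$A_{a,b}<\bT$ be the subgroup fixing the two monomials $x^{a+b}y^a$ and
$x^by^{a+b}$. It has order $r:=a^2+ab+b^2$ and is normalized by $\sigma$
(Proposition \ref{p:facts}). Set
\[
  G_{a,b}:=A_{a,b}\rtimes\langle\sigma\rangle,\qquad
  R_{a,b}:=\bC[x,y,z]^{G_{a,b}}.
\]
The $G_{a,b}$ are the \emph{trihedral groups}, whose crepant resolutions
were constructed by Ito \cite{Ito}. Most of our work goes into the
following statement.

\begin{theorem}\label{t:main2}
  Let $a,b\geq1$ be coprime. There exist a finitely generated,
  nonnegatively graded domain $\cR$ and an element $t\in\cR$ of degree one
  such that $\cR/t\cR\cong R_{a,b}$ as graded algebras and $\cR/(t-1)\cR$
  is smooth.
\end{theorem}

Such an $\cR$ is flat over $\bC[t]$, and the grading identifies all fibers
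over $t\neq0$. Thus $\Spec\cR\to\bA^1$ is a $\bC^\times$-equivariant
smoothing of $\bC^3/G_{a,b}$.

\begin{remark}
  In Theorem \ref{t:main2}, the embedding dimension of $R_{a,b}$ is $N+4$,
  where $N$ is the number of subtractions by which the Euclidean algorithm
  passes from $(a,b)$ to $(1,1)$; see Remark \ref{r:embdim}. For example,
  it is $b+3$ when $a=1$. Case (i) above therefore covers only
  $r=3,7,13,19$. Moreover, $A_{a,b}$ is cyclic and acts freely away from
  the origin. So $\bC^3/A_{a,b}$ is rigid, and no smoothing of
  $\bC^3/G_{a,b}$ lifts to a deformation of this triple cover.
\end{remark}

In \S\ref{s:groups} we deduce Theorem \ref{t:main1} from Theorem
\ref{t:main2}, using the classification of finite subgroups of $\SL_3(\bC)$
and a standard argument of Bertini type:

\begin{lemma}\label{l:bertini}
  Let $\cY\to\Delta$ be a deformation of $Y$. Let $X\subseteq Y$ be defined
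  by functions $\phi_1,\ldots,\phi_c$ which form a regular sequence at each
  point of $X$. If, for all $t\neq0$, the singular locus of the fiber
  $\cY_t$ is empty or has dimension less than $c$, then $X$ is smoothable.
  In particular, complete intersections in affine space are smoothable.
\end{lemma}
\begin{proof}
  Lift the $\phi_i$ to $\cY$ and consider
  $\Phi=(t,\phi_1,\ldots,\phi_c):\cY\to\bA^{c+1}$. The singular points of
  the fibers over $t\neq0$ form a set of dimension at most $c$, which
  cannot dominate $\bA^{c+1}$. Its complement in $\cY\setminus Y$ is
  smooth. By generic smoothness, the fibers of $\Phi$ are smooth over a
  dense open subset $\Omega\subseteq\bA^{c+1}$.

  Choose $\lambda\in\bC^c$ such that the line $\{(t,\lambda t)\}$ meets
  $\Omega$, and define $\cX\subseteq\cY$ by the equations
  $\phi_i=\lambda_it$. Its fiber over $0$ is $X$, and all but finitely many
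  fibers are smooth. The sequence
  $t,\phi_1-\lambda_1t,\ldots,\phi_c-\lambda_ct$ is regular in the local
  ring of $\cY$ at each point of $X$. Moving $t$ to the end shows that
  $\cX\to\Delta$ is flat along $X$. After deleting finitely many nonzero
  points of $\Delta$, we have a smoothing.
\end{proof}

\subsection{Deforming a relation between traces}\label{ss:traces}
Let $a,b\geq1$ be coprime. Put $f:=xyz$ and
\[
  P:=\diag(x^{a+b}y^a,\ y^{a+b}z^a,\ z^{a+b}x^a),\qquad
  Q:=\diag(x^{a+b}z^b,\ y^{a+b}x^b,\ z^{a+b}y^b).
\]
The traces $e:=\tr P$, $g:=\tr Q$, and $h:=\tr PQ$ lie in $R_{a,b}$, and we
will check in Lemma \ref{l:relation} that
\begin{equation}\label{e:rel}
  h^2-egh+f^ag^3+f^be^3=f^{a+b}(6eg-3h-9f^{a+b}).
\end{equation}
On this hypersurface the divisor $f=0$ has two components, $h=0$ and
$h=eg$. The remaining generators of $R_{a,b}$ are rational functions with
poles along the second component. We need a deformation of \eqref{e:rel}
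along which all of them extend. We will use, for general $s\in\bC$,
\begin{equation}\label{e:def}
\begin{split}
  h^2-egh+f^a(g+t^{a+2b})g^2&+f^b(e+t^{2a+b})e^2\\
  &=f^{a+b-1}\bigl(st^{3a+3b+3}+f(6eg-3h-9f^{a+b})\bigr).
\end{split}
\end{equation}

To see why, recall Fricke's identity: if two $2\times2$ matrices $P',Q'$
have $\tr P'=e$, $\tr Q'=g$, and $\tr P'Q'=h$, then
\[
  h^2-egh+g^2\det P'+e^2\det Q'=4\det P'\det Q'-\det(P'Q'-Q'P').
\]
Thus \eqref{e:def} has the shape of the relation for a pair of matrices
whose determinants are divisible by $f^a$ and $f^b$, and whose commutator
has determinant divisible by $f^{a+b-1}$. When $a<b$, replacing $Q'$ by
$P'Q'/f^a$ produces a relation of the same shape for $(a,b-a)$. Each step
of the Euclidean algorithm in this way yields a new function on the
deformed hypersurface, and these functions are exactly the missing
generators. The matrices $P',Q'$ serve only to explain the formulas, which
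we verify directly in \S\ref{s:proof}.

\begin{remark}
  This use of Fricke's identity is familiar from the theory of Markov
  triples \cite{Coh}. Division algorithms also produce the equations of
  threefolds in the theory of flips; see \cite{HTU}. The choice of
  \eqref{e:def} is guided by the geometry of log Calabi--Yau surfaces and
  their mutations \cite{GHK}, which also underlies \cite{CFP}. No results
  from these papers are needed below.
\end{remark}

\subsection{On the smoothability of other quotients}\label{ss:other}
Theorem \ref{t:main1} fails for reducible groups, including non-abelian
ones. In \S\ref{s:main3} we show that, if $G$ comes from a subgroup
$\Gamma<\GL_2(\bC)$ without pseudo-reflections, then $\bC^3/G$ is
smoothable exactly when $\bC^2/\Gamma$ is a T-singularity (Theorem
\ref{t:main3}). Together with Theorem \ref{t:main1}, this decides
smoothability whenever the singular locus of $\bC^3/G$ is irreducible
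(Corollary \ref{c:class}). We do not treat the reducible groups for which
the singular locus has several components; the abelian ones among them fall
under \cite{CFP}.

The theorem also fails for $\GL_3(\bC)$ and for $\SL_4(\bC)$. Write
$\zeta_n$ for a primitive $n$-th root of unity. The group of order $63$
generated by $\diag(\zeta_7,\zeta_7^2,\zeta_7^4)$ and $\zeta_9\sigma$ is
irreducible and acts freely on $\bC^3\setminus\{0\}$. The same holds on
$\bC^4\setminus\{0\}$ for the subgroup of $\SL_4(\bC)$ of order $40$
generated by $\diag(\zeta_5,\zeta_5^2,\zeta_5^4,\zeta_5^3)$ and
$(x_1,x_2,x_3,x_4)\mapsto(x_2,x_3,x_4,-x_1)$. Both quotients are rigid by
\cite{Sch}.

\section{The irreducible subgroups of $\SL_3(\bC)$}\label{s:groups}
An irreducible subgroup of $\SL_3(\bC)$ is either primitive or, in suitable
coordinates, monomial. The primitive groups are recalled in Appendix
\ref{s:app}. Here we deal with the monomial ones.

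\subsection{Monomial groups}
The following facts are well known (compare \cite{YY}); we include the
proofs in our notation.

\begin{proposition}\label{p:facts}
\begin{enumerate}
\item[(i)] The finite subgroups of $\bT$ normalized by $\sigma$ are the
  groups $A_{a,b}$ with $a\geq0$ and $b\geq1$, and
  $|A_{a,b}|=a^2+ab+b^2$.
\item[(ii)] Up to conjugacy, a finite irreducible monomial subgroup of
  $\SL_3(\bC)$ either equals some $G_{a,b}$, or contains some $G_{0,n}$ or
  $G_{n,n}$ with index two.
\item[(iii)] For $n\geq1$, we have $R_{na,nb}\cong R_{a,b}[w]/(w^n-xyz)$.
\item[(iv)] The rings $R_{0,n}$ and $R_{n,n}$ have embedding dimension
  four.
\end{enumerate}
\end{proposition}
\begin{proof}
  (i) Let $\omega=\exp(2\pi\sqrt{-1}/3)$. Identify the character group of
  $\bT$ with $\bZ[\omega]$ by sending $x,y,z$ to $1,\omega,\omega^2$. Then
  $\sigma$ acts by multiplication by $\omega$, so the subgroups in question
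  are the annihilators of the nonzero ideals. Such an ideal has a generator
  $\alpha$ with argument in $[0,\pi/3)$, that is, $\alpha=b+a(1+\omega)$
  with $a\geq0$ and $b\geq1$. It has index $a^2+ab+b^2$, and a $\bZ$-basis
  consists of $\alpha=(a+b)+a\omega$ and $(1+\omega)\alpha=b+(a+b)\omega$.
  These are the characters of the monomials defining $A_{a,b}$.

  (ii) The group $G$ permutes the coordinate axes transitively, so it
  contains an element inducing the same permutation as $\sigma$. The
  nonzero entries of this element have product one, so it becomes $\sigma$
  after rescaling the coordinates. By (i), $G$ then contains some $G_{a,b}$
  with index at most two, where $A_{a,b}=G\cap\bT$. If the index is two,
  the ideal $(\alpha)$ is stable under the transposition of $y$ and $z$,
  which is complex conjugation. Then $\bar\alpha/\alpha$ is a unit, so the
  argument of $\alpha$ is $0$ or $\pi/6$. This means that $a=0$ or $a=b$.

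  (iii) The group $A_{na,nb}$ is the preimage of $A_{a,b}$ under the $n$-th
  power map of $\bT$. The invariants of the kernel of this map form a free
  module over $\bC[x^n,y^n,z^n]$ with basis $1,xyz,\ldots,(xyz)^{n-1}$. The
  group $G_{na,nb}$ fixes this basis and acts on $x^n,y^n,z^n$ through
  $G_{a,b}$.

  (iv) The ring $R_{0,1}$ is generated by $xyz$, $x+y+z$, $xy+yz+zx$, and
  $(x-y)(y-z)(z-x)$. The ring $R_{1,1}$ is generated by $xyz$,
  $x^2y+y^2z+z^2x$, $xy^2+yz^2+zx^2$, and $x^3+y^3+z^3$; this is also the
  case $a=b=1$ of Proposition \ref{p:special} below. Since $xyz$ is one of
  the generators in each case, (iii) shows that $R_{0,n}$ and $R_{n,n}$
  have four generators. They are not polynomial rings, because
  $\SL_3(\bC)$ contains no pseudo-reflections of finite order.
\end{proof}

\subsection{Extensions of degree two}
The second kind of group in Proposition \ref{p:facts}.(ii) does not always
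give a complete intersection. To handle it we use a classical degeneration
of the cone over $\bP^2\times\bP^2$; see \cite{BRS} for this format and its
use in smoothing the cone over $\bP(1,2,3)$. Let
\[
  Y_0:=\{(\xi,\ell)\in\bC^3\times\bC^3\mid \xi\cdot\ell=0\}
  \big/\bigl((\xi,\ell)\sim(-\xi,\ell)\bigr).
\]
This is a Cohen--Macaulay variety of dimension five.

\begin{lemma}\label{l:segre}
  There is a deformation of $Y_0$ whose other fibers are isomorphic to the
  variety of $3\times3$ matrices of rank at most one, and so have only one
  singular point.
\end{lemma}
\begin{proof}
  Let $\xi',\xi''$ be two triples of variables. Let
  $\cA\subset\bC[\xi',\xi'',t^{\pm1}]$ be the $\bC[t]$-algebra generated by
  the entries of the symmetric matrix $M$ and the vector $\ell$ given by
  \[
    M_{ij}=\tfrac12(\xi'_i\xi''_j+\xi'_j\xi''_i),\qquad
    \ell=t^{-1}\,\xi'\times\xi''.
  \]
  The fibers over $t\neq0$ are as claimed. Grade $\cA$ by the degree in
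  $\xi'$. Its piece of degree $d$ is a finitely generated torsion-free
  $\bC[t]$-module, hence free, of rank
  $\dim(\Sym^d\bC^3\otimes\Sym^d\bC^3)$.

  We have $M\ell=0$. Also, $M$ is congruent modulo $t\cA$ to the rank one
  matrix $(\xi'_i\xi''_j)$, so its $2\times2$ minors lie in $t\cA$. These
  are defining relations for $\bC[Y_0]$ in the generators $\xi_i\xi_j$ and
  $\ell_i$. We obtain a graded surjection $\bC[Y_0]\to\cA/t\cA$. The
  degree $d$ part of $\bC[Y_0]$ is the sum of the irreducible
  $\SL_3(\bC)$-modules with highest weights $(2d-2j,j)$, for
  $0\leq j\leq d$, in the basis of fundamental weights. By Pieri's rule
  this sum is $\Sym^d\bC^3\otimes\Sym^d\bC^3$. So the surjection is an
  isomorphism.
\end{proof}

\begin{proposition}\label{p:index2}
  Suppose that a finite group $G<\SL_3(\bC)$ has a subgroup $H$ of index
  two whose invariant ring has embedding dimension four. Then $\bC^3/G$ is
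  smoothable.
\end{proposition}
\begin{proof}
  Let $\tau$ generate $G/H$. Choose four homogeneous generators of
  $\bC[x,y,z]^H$ which are eigenvectors for $\tau$, and let $k\geq1$ be the
  number with eigenvalue $-1$. They identify $\bC^3/H$ with a hypersurface
  $F=0$ in $\bC^4$, where $F$ is irreducible, has no linear term, and
  satisfies $\tau F=\pm F$. The canonical module of $\bC^3/H$ is generated
  both by the Poincar\'e residue associated to $F$ and by
  $dx\wedge dy\wedge dz$. These generators agree up to a scalar, so the
  residue is $\tau$-invariant. Therefore $\tau F=(-1)^kF$.

  If $k=1$, then $F$ is divisible by a coordinate, which is impossible. If
  $k=2$, then $\bC^4/\tau$ is a hypersurface in $\bC^5$, and $\bC^3/G$ is a
  complete intersection. If $k=4$, then $\bC^3/G$ is defined by one
  equation in $\bC^4/\pm1$, which has an isolated singularity. In both
  cases Lemma \ref{l:bertini} applies to a constant family.

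  Let $k=3$. Call the anti-invariant coordinates $\xi_1,\xi_2,\xi_3$ and
  the invariant one $w$. Write $F=\sum_i\xi_iF_i(\xi,w)$ with $F_i$
  invariant. Then $\bC^3/G$ is the subscheme of $Y_0\times\bA^1$ defined by
  the three equations $\ell_i=F_i(\xi,w)$. It has codimension three, so
  these form a regular sequence at each of its points. By Lemma
  \ref{l:segre}, $Y_0\times\bA^1$ deforms to a variety whose singular locus
  is a line. Now apply Lemma \ref{l:bertini} with $c=3$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main1}, assuming Theorem \ref{t:main2}}
If $G$ is primitive, then $\bC^3/G$ is a complete intersection by Corollary
\ref{c:prim}, and so is smoothable. If $G$ contains $G_{0,n}$ or $G_{n,n}$
with index two, use Propositions \ref{p:facts}.(iv) and \ref{p:index2}.

By Proposition \ref{p:facts}.(ii), we are left with $G=G_{na,nb}$, where
$n\geq1$ and $\gcd(a,b)=1$. The variety $\bC^3/G_{a,b}$ is smoothable: it
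is a hypersurface if $(a,b)=(0,1)$, and otherwise Theorem \ref{t:main2}
applies. By Proposition \ref{p:facts}.(iii), $\bC^3/G$ is defined by one
nonzero equation in $(\bC^3/G_{a,b})\times\bA^1$. Lemma \ref{l:bertini}
completes the proof. \qed

\section{Proof of Theorem \ref{t:main2}}\label{s:proof}
Throughout this section $a,b\geq1$ are coprime, $r=a^2+ab+b^2$,
$A=A_{a,b}$, and $R=R_{a,b}$.

\subsection{Construction of the family}
We begin with the invariants $f,e,g,h$ of \S\ref{ss:traces}. Note that
\begin{equation}\label{e:restrict}
  e|_{z=0}=x^{a+b}y^a,\qquad g|_{z=0}=x^by^{a+b},\qquad
  f|_{z=0}=h|_{z=0}=0.
\end{equation}

\begin{lemma}\label{l:relation}
  The polynomials $f,e,g,h$ lie in $R$, and \eqref{e:rel} generates the
  ideal of relations between them.
\end{lemma}
\begin{proof}
  Put $U=x^{a+b}y^a$, $V=x^by^{a+b}$, $p=f^a$, and $q=f^b$. Then
  \[
    P=\diag(U,\ pV/U,\ pq/V),\qquad Q=\diag(qU/V,\ V,\ pq/U).
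  \]
  The entries are fixed by $A$ and permuted cyclically by $\sigma$, so
  $e,g,h\in R$. The elementary symmetric functions of the entries are
  $e,pg,p^2q$ for $P$, and $g,qe,pq^2$ for $Q$. Let
  $h^*:=UV+p^2qV/U^2+pq^2U/V^2$. Expanding the products, and then using
  Newton's identities, we find
  \begin{align*}
    eg&=h+h^*+3pq,\\
    hh^*&=q\tr P^3+p\tr Q^3+3p^2q^2=qe^3+pg^3-6pq\,eg+9p^2q^2.
  \end{align*}
  Eliminating $h^*$ gives \eqref{e:rel}.

  This relation is a monic quadratic in $h$. At $f=1$ its discriminant has
  degree three in $e$, so is not a square. Hence the relation is
  irreducible. Finally, $f,e,g$ are algebraically independent: a relation
  between them not divisible by $f$ would, by \eqref{e:restrict}, restrict
  to a nontrivial relation between the independent monomials $U$ and $V$.
  So the ideal of relations is a prime of height one, and is generated by
  \eqref{e:rel}.
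\end{proof}

Fix $s\in\bC$. Regard $t,f,e,g,h$ as variables, of degrees $1$, $3$,
$2a+b$, $a+2b$, and $3a+3b$, and let $B$ be the quotient of
$\bC[t,f,e,g,h]$ by the homogeneous relation \eqref{e:def}. This relation
is monic in $h$ and specializes to \eqref{e:rel} at $t=0$, so $B$ is a
graded domain. Define
\begin{equation}\label{e:R}
  \kappa:=eg(eg-h),\qquad \cR:=B[f^{-1}]\cap B[\kappa^{-1}].
\end{equation}
Then $\cR$ is a graded domain containing $B$, and
$\cR[f^{-1}]=B[f^{-1}]$.

Modulo $f$, the relation \eqref{e:def} reads $h(h-eg)=0$. Therefore
\[
  B[\kappa^{-1}]/fB[\kappa^{-1}]=\bC[t,u^{\pm1},v^{\pm1}],
\]
where $u$ and $v$ denote the images of $e$ and $g$, and $h$ maps to zero.
We write $\bar\phi$ for the image of $\phi\in\cR$ in this ring. If
$\bar\phi=0$, then $\phi/f$ lies in both rings in \eqref{e:R}. So
$\phi\mapsto\bar\phi$ induces an embedding
\begin{equation}\label{e:bar}
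  \cR/f\cR\hookrightarrow\bC[t,u^{\pm1},v^{\pm1}].
\end{equation}
In particular, $f$ is a prime element of $\cR$.

\begin{lemma}\label{l:pi}
  Setting $t=0$ defines a graded homomorphism $\pi:\cR\to R$ with kernel
  $t\cR$. For $\phi\in\cR$, the polynomial $\pi(\phi)|_{z=0}$ is obtained
  from $\bar\phi$ by substituting $t=0$, $u=x^{a+b}y^a$, and
  $v=x^by^{a+b}$.
\end{lemma}
\begin{proof}
  By Lemma \ref{l:relation}, we have a homomorphism
  $\pi:B[f^{-1}]\to R[f^{-1}]$ with kernel $tB[f^{-1}]$. By
  \eqref{e:restrict}, $\pi(\kappa)$ is not divisible by $z$. Since it is
  $\sigma$-invariant, it is coprime to $f$. For $\phi\in\cR$, the
  denominator of $\pi(\phi)$ divides both a power of $f$ and a power of
  $\pi(\kappa)$. Hence $\pi(\phi)\in R$.

  Suppose that $\phi\in\cR$ and $\pi(\phi)=0$, so that $\phi=t\psi$ with
  $\psi\in B[f^{-1}]$. In $B[\kappa^{-1}]$ the element $f$ is prime and
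  does not divide $t$. It follows that $\psi\in B[\kappa^{-1}]$, and so
  $\psi\in\cR$. The last assertion holds on $B$ by \eqref{e:restrict}, and
  extends to $\cR\subseteq B[\kappa^{-1}]$ because
  $\pi(\kappa)|_{z=0}\neq0$.
\end{proof}

\subsection{The Euclidean algorithm}
Let $(a_0,b_0)=(a,b)$, and obtain $(a_{k+1},b_{k+1})$ from $(a_k,b_k)$ by
subtracting the smaller entry from the larger. The process stops at
$(a_N,b_N)=(1,1)$. Put
\begin{gather*}
  e_0=e,\quad g_0=g,\quad h_0=h,\quad c_0=g+t^{a+2b},\quad
  d_0=e+t^{2a+b},\\
  \delta_0=st^{3a+3b+3}+f(6eg-3h-9f^{a+b}).
\end{gather*}
For $0\leq k<N$, define elements of $B[f^{-1}]$ by the following table.
\begin{equation}\label{e:step}
\begin{array}{c|cccccc}
  & e_{k+1} & g_{k+1} & h_{k+1} & c_{k+1} & d_{k+1} & \delta_{k+1}\\
  \hline
  a_k<b_k & e_k & h_k/f^{a_k} & e_kg_{k+1}-c_kg_k & c_k & c_kd_k &
  c_k\delta_k\\
  a_k>b_k & h_k/f^{b_k} & g_k & g_ke_{k+1}-d_ke_k & c_kd_k & d_k &
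  d_k\delta_k
\end{array}
\end{equation}
Finally, let $\theta:=h_N/f$.

\begin{lemma}\label{l:euclid}
  All of these elements are homogeneous and lie in $\cR$. For
  $0\leq k\leq N$,
  \begin{equation}\label{e:markov}
    h_k^2-e_kg_kh_k+f^{a_k}c_kg_k^2+f^{b_k}d_ke_k^2
    =f^{a_k+b_k-1}\delta_k.
  \end{equation}
  Moreover, $\bar h_k=0$, while $\bar e_k,\bar g_k,\bar c_k,\bar d_k$ are
  nonzero, and
  \begin{gather}
    \bar g_{k+1}=\frac{\bar c_k\bar g_k}{\bar e_k}\quad\text{if }a_k<b_k,
    \qquad
    \bar e_{k+1}=\frac{\bar d_k\bar e_k}{\bar g_k}\quad\text{if }a_k>b_k,
    \label{e:barstep}\\
    \bar\theta=\frac{\bar c_N\bar g_N}{\bar e_N}
    +\frac{\bar d_N\bar e_N}{\bar g_N}
    -\frac{\bar\delta_N}{\bar e_N\bar g_N}.\label{e:bartheta}
  \end{gather}
\end{lemma}
\begin{proof}
  We argue by induction on $k$, including in the hypothesis that
  \[
    \deg h_k=\deg e_k+\deg g_k,\quad \deg c_k=2\deg e_k-3a_k,\quad
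    \deg d_k=2\deg g_k-3b_k.
  \]
  For $k=0$, \eqref{e:markov} is \eqref{e:def}, and the other assertions
  are clear. The two rows of \eqref{e:step} are exchanged by
  $(a,e,c)\leftrightarrow(b,g,d)$, which preserves the form of
  \eqref{e:markov}. So we may assume that $a_k<b_k$. Rewrite
  \eqref{e:markov} as
  \begin{equation}\label{e:divide}
    h_k(e_kg_k-h_k)
    =f^{a_k}\bigl(c_kg_k^2+f^{b_k-a_k}d_ke_k^2-f^{b_k-1}\delta_k\bigr).
  \end{equation}
  The prime $f$ of $\cR$ does not divide $e_kg_k-h_k$. Hence $f^{a_k}$
  divides $h_k$, which says that $g_{k+1}\in\cR$. Divide \eqref{e:divide}
  by $f^{a_k}$ and reduce modulo $f$. As $b_k>a_k\geq1$, we get
  $\bar g_{k+1}\bar e_k\bar g_k=\bar c_k\bar g_k^2$. This proves
  \eqref{e:barstep}, and shows that $\bar g_{k+1}\neq0$ and
  $\bar h_{k+1}=0$. The two terms of $h_{k+1}$ have the same degree, and
  the degree formulas for $k+1$ follow from \eqref{e:step}.

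  Next,
  \[
    h_{k+1}^2-e_{k+1}g_{k+1}h_{k+1}=-c_kg_kh_{k+1}
    =c_k(c_kg_k^2-e_kg_kg_{k+1}).
  \]
  So the left side of \eqref{e:markov} for $k+1$ is
  \[
    c_k\bigl(c_kg_k^2-e_kg_kg_{k+1}+f^{a_k}g_{k+1}^2
    +f^{b_k-a_k}d_ke_k^2\bigr).
  \]
  This is $c_kf^{-a_k}$ times the left side for $k$, and hence equals
  $f^{b_k-1}c_k\delta_k=f^{a_{k+1}+b_{k+1}-1}\delta_{k+1}$. The induction
  is complete.

  For $k=N$, \eqref{e:markov} becomes
  $h_N(e_Ng_N-h_N)=f(c_Ng_N^2+d_Ne_N^2-\delta_N)$. As before, this gives
  $\theta\in\cR$ and \eqref{e:bartheta}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main2}}
The theorem now rests on two statements about the Laurent polynomials
$\bar e_k,\bar g_k,\bar\theta$, one at $t=0$ and one at $t=1$. They are
proved in the next two subsections.

\begin{proposition}\label{p:special}
  The algebra $R$ is generated by $f$, $\pi(\theta)$, and the elements
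  $\pi(e_k),\pi(g_k)$ for $0\leq k\leq N$.
\end{proposition}

\begin{proposition}\label{p:surface}
  Let $D\subseteq\bC[u^{\pm1},v^{\pm1}]$ be generated by the values at
  $t=1$ of $\bar\theta$ and of $\bar e_k,\bar g_k$ for $0\leq k\leq N$.
  Then $D$ is smooth for all but finitely many $s\in\bC$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main2}]
  By Lemma \ref{l:pi} and Proposition \ref{p:special}, we have
  $\cR/t\cR\cong R$. An element of $\cR$ of negative degree is therefore
  divisible by every power of $t$. Since $t$ is not a unit of the
  noetherian domain $B[f^{-1}]$, such an element is zero. By induction on
  the degree, $\cR$ is then generated by $t$, $f$, $\theta$, and the
  $e_k,g_k$.

  It remains to show that $\cR':=\cR/(t-1)\cR$ is smooth for general $s$.
  Solving \eqref{e:def} for $s$ exhibits $\Spec\cR'[f^{-1}]$ as the fiber
  over $s$ of a fixed function on $\Spec\bC[f^{\pm1},e,g,h]$. This fiber is
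  smooth for all but finitely many $s$.

  On graded $\bC[t]$-modules, taking the quotient by $t-1$ is the same as
  inverting $t$ and passing to degree zero, so it is exact. It follows that
  $f$ is not a zero divisor in $\cR'$. It also follows, from \eqref{e:bar},
  that $\cR'/f\cR'$ embeds in $\bC[u^{\pm1},v^{\pm1}]$. By our list of
  generators, the image is $D$. Thus, for general $s$, the Cartier divisor
  $f=0$ in $\Spec\cR'$ is smooth by Proposition \ref{p:surface}, and
  $\Spec\cR'$ is smooth along it.
\end{proof}

\subsection{Proof of Proposition \ref{p:special}}
An element of $R$ which is divisible by $z$ is divisible by $f$. So
restriction to $z=0$ embeds $R/fR$ in $\bC[x,y]^A$. Let $C$ be the
subalgebra generated by the restrictions of the proposed generators. By
induction on the degree, it suffices to prove that $C$ is the whole image
of $R$.

Write $\tilde\phi:=\pi(\phi)|_{z=0}$. We claim that there are integers
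$m_k,n_k\geq a+b$ such that
\begin{gather*}
  \tilde e_k=x^{m_k}y^{a_k},\qquad \tilde g_k=x^{b_k}y^{n_k},\qquad
  \tilde c_k=x^{m_k-a_k}y^{m_k},\qquad \tilde d_k=x^{n_k}y^{n_k-b_k},\\
  m_kb_k+n_ka_k-a_kb_k=r.
\end{gather*}
For $k=0$ this holds with $m_0=n_0=a+b$. If $a_k<b_k$, then \eqref{e:step},
\eqref{e:barstep}, and Lemma \ref{l:pi} give the claim for $k+1$, with
$m_{k+1}=m_k$ and $n_{k+1}=m_k+n_k-a_k$. The other case is symmetric. In
particular $m_N+n_N-1=r$. Since all $\tilde\delta_k$ vanish,
\eqref{e:bartheta} gives
\begin{equation}\label{e:ends}
  \tilde\theta=x^r+y^r,\qquad\text{with}\quad
  y^r=\tilde c_N\tilde g_N/\tilde e_N,\quad
  x^r=\tilde d_N\tilde e_N/\tilde g_N.
\end{equation}

Consider the list of $A$-invariant monomials
\begin{equation}\label{e:chain}
  x^r,\ \tilde e_N,\ \ldots,\ \tilde e_0,\ \tilde g_0,\ \ldots,\
  \tilde g_N,\ y^r,
\end{equation}
with repetitions removed. The exponent vectors of any two neighbors have
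determinant $r$. This is clear at the two ends, since $a_N=b_N=1$, and in
the middle, where the determinant is $(a+b)^2-ab$. For
$\tilde g_k\neq\tilde g_{k+1}$, it is
\[
  b_k(m_k+n_k-a_k)-n_k(b_k-a_k)=r,
\]
and the computation for $\tilde e_{k+1}\neq\tilde e_k$ is symmetric. The
exponents of $A$-invariant Laurent monomials in $x,y$ form a lattice of
index $r$ in $\bZ^2$. So each pair of neighbors is a basis of this lattice,
and the cones which these pairs span subdivide the positive quadrant. It
follows that every monomial in $\bC[x,y]^A$ is a product of nonnegative
powers of two neighbors in \eqref{e:chain}.

Call an $A$-invariant monomial \emph{mixed} if it is divisible by $xy$. We
show by induction on the degree that all mixed monomials lie in $C$. By the
preceding paragraph and symmetry, we need only treat
$\tilde e_N^{\,i}x^{jr}$ with $i,j\geq1$. Put
$\mu=\tilde e_N^{\,i}x^{(j-1)r}$. By \eqref{e:ends},
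\[
  \tilde e_N^{\,i}x^{jr}=\mu\tilde\theta-\mu y^r
  =\mu\tilde\theta-\tilde g_N\cdot
  \bigl(\tilde c_N\tilde e_N^{\,i-1}x^{(j-1)r}\bigr).
\]
Both $\mu$ and the monomial in parentheses are mixed (note that
$m_N\geq2$), and both have smaller degree than the left side. This
completes the induction.

The polynomial $\tilde\theta^j-x^{jr}-y^{jr}$ is a combination of mixed
monomials, so $x^{jr}+y^{jr}\in C$ for all $j\geq1$. On the other hand, a
pure power of $x$ or $y$ is $A$-invariant only if its exponent is divisible
by $r$, and in a $\sigma$-invariant polynomial $x^{jr}$ and $y^{jr}$ have
the same coefficient. Thus the image of $R$ is contained in $C$. \qed

\begin{remark}\label{r:embdim}
  Along \eqref{e:chain} the exponent of $x$ strictly decreases and that of
  $y$ strictly increases. So no member of the list divides another, and
  these $N+4$ monomials generate $\bC[x,y]^A$ minimally. The $N+2$ mixed
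  ones and $x^r+y^r$ therefore generate $R/fR$ minimally. All our
  generators of $R$ have degree at least three, so $f$ cannot be omitted
  either. Hence $R$ has embedding dimension $N+4$. Also, the character of
  $A$ on $x$ has order $r=|A|$, and by symmetry so do those on $y$ and $z$.
  So $A$ is cyclic and acts freely on $\bC^3\setminus\{0\}$.
\end{remark}

\subsection{Proof of Proposition \ref{p:surface}}
We will use the following observation twice.

\begin{lemma}\label{l:modif}
  Let $\Lambda$ be the coordinate ring of a smooth irreducible affine
  surface. Let $\mu,\phi\in\Lambda$ with $\mu\neq0$, and let
  $\epsilon\in\Lambda^\times$. Then the subring
  $\Lambda[(\phi-s\epsilon)/\mu]$ of the fraction field is smooth for all
  but finitely many $s\in\bC$.
\end{lemma}
\begin{proof}
  For all but finitely many $s$, the fiber over $s$ of the function
  $(\phi-\mu w)/\epsilon$ on $\Spec\Lambda[w]$ is smooth of pure dimension
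  two. The spectrum of our ring is a closed irreducible surface in this
  fiber, hence one of its connected components.
\end{proof}

In this subsection we set $t=1$, so that $\bar e_0=u$, $\bar g_0=v$,
$\bar c_0=1+v$, $\bar d_0=1+u$, and $\bar\delta_0=s$. Define matrices
$\left(\begin{smallmatrix}i_k&j_k\\ i'_k&j'_k\end{smallmatrix}\right)$ of
nonnegative integers, starting from the identity matrix for $k=0$. To pass
from $k$ to $k+1$, add the first row to the second if $a_k<b_k$, and add
the second row to the first if $a_k>b_k$. By induction, \eqref{e:step} and
\eqref{e:barstep} give
\begin{equation}\label{e:explicit}
\begin{gathered}
  \bar e_k=u^{i_k}\Bigl(\frac{1+u}{v}\Bigr)^{j_k},\qquad
  \bar g_k=\Bigl(\frac{1+v}{u}\Bigr)^{i'_k}v^{j'_k},\\
  \bar c_k=(1+v)^{i_k}(1+u)^{j_k},\qquad
  \bar d_k=(1+v)^{i'_k}(1+u)^{j'_k},\qquad
  \bar\delta_k=\frac{s\,\bar c_k\bar d_k}{(1+u)(1+v)}.
\end{gathered}
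\end{equation}
Only $\bar\delta_k$ depends on $s$.

The ring $D$ contains $u$ and $v$. At each point of $\Spec D$, at least one
of $u,1+u$ and at least one of $v,1+v$ is nonzero. So it is enough to prove
that four localizations of $D$ are smooth for all but finitely many $s$.

\medskip
(i) \emph{Invert $uv$.} We obtain $\bC[u^{\pm1},v^{\pm1}]$, which is
smooth.

\medskip
(ii) \emph{Invert $(1+u)(1+v)$.} Up to units, $\bar e_k$ and $\bar g_k$ are
now the monomials
\[
  \xi_k:=u^{i_k}v^{-j_k},\qquad \eta_k:=u^{-i'_k}v^{j'_k}.
\]
The pair $(\xi_k,\eta_k)$ equals either $(\xi_{k+1},\xi_{k+1}\eta_{k+1})$
or $(\xi_{k+1}\eta_{k+1},\eta_{k+1})$. So all the $\xi_k$ and $\eta_k$,
including $\xi_0=u$ and $\eta_0=v$, lie in the polynomial ring
$\bC[\xi_N,\eta_N]$. Our localization is therefore $\Lambda[\bar\theta]$,
where
\[
  \Lambda=\bC[\xi_N,\eta_N][(1+u)^{-1},(1+v)^{-1}].
\]
By \eqref{e:bartheta} and \eqref{e:explicit}, we have
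$\xi_N\eta_N\bar\theta=\phi-s\epsilon$, where $\phi\in\Lambda$ and
$\epsilon\in\Lambda^\times$ do not depend on $s$. Lemma \ref{l:modif}
applies.

\medskip
(iii) \emph{Invert $u(1+v)$.} Put $w=(1+u)/v$, $j=j_N$, and $j'=j'_N\geq1$.
Up to Laurent monomials in $u$ and $1+v$, we have $\bar e_k=w^{j_k}$ and
$\bar g_k=v^{j'_k}$. Since $1+u=vw$, formula \eqref{e:bartheta} becomes
\begin{equation}\label{e:chart}
  \bar\theta=\epsilon_1v^{j+j'}+\epsilon_2w^{j+j'}
  -s\,\epsilon_3v^{j-1}w^{j'-1},
\end{equation}
where $\epsilon_1,\epsilon_2,\epsilon_3$ are Laurent monomials in $u$ and
$1+v$.

Suppose first that $j\geq1$. As long as $j_k=0$ we have $j'_k=1$, so the
first nonzero $j_k$ equals one. Hence $w$ lies in the localization. By
\eqref{e:chart}, the localization is then equal to
$\bC[v,w][(vw-1)^{-1},(1+v)^{-1}]$, which is smooth.

Suppose instead that $j=0$. Then $j_k=0$ and $j'_k=1$ for all $k$, and the
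localization is $\Lambda[\bar\theta]$ with
$\Lambda=\bC[u,v][u^{-1},(1+v)^{-1}]$. By \eqref{e:chart},
\[
  v\bar\theta=\epsilon_1v^2+\epsilon_2(1+u)-s\epsilon_3,
\]
and Lemma \ref{l:modif} applies again.

\medskip
(iv) \emph{Invert $v(1+u)$.} The formulas \eqref{e:bartheta} and
\eqref{e:explicit} are symmetric under the exchange of
$(u,e,c,i,j)$ with $(v,g,d,j',i')$. So this case follows from the argument
for (iii). \qed

\section{Quotients with irreducible singular locus}\label{s:main3}
We now turn to reducible groups. Each is conjugate to
\[
  G_\Gamma:=\{\gamma\oplus(\det\gamma)^{-1}\mid\gamma\in\Gamma\}
  <\SL_3(\bC)
\]
for some finite $\Gamma<\GL_2(\bC)$. The argument in this section combines
the method of \cite{Sch} with the use of index one covers in \cite{KSB}.

\subsection{Recollections on T-singularities}
A quotient surface singularity is a \emph{T-singularity} if it has a
one-parameter smoothing with $\bQ$-Gorenstein total space. By
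\cite[Proposition 3.10]{KSB}, the T-singularities are the quotients
$\bC^2/\Gamma$ with $\Gamma<\SL_2(\bC)$, together with the cyclic quotients
of type $\frac1{dn^2}(1,dnq-1)$, where $d\geq1$, $n\geq2$, and
$\gcd(q,n)=1$.

\subsection{The groups $G_\Gamma$ with smoothable quotient}

\begin{theorem}\label{t:main3}
  Let $\Gamma<\GL_2(\bC)$ be finite and without pseudo-reflections. Then
  $\bC^3/G_\Gamma$ is smoothable if and only if $\bC^2/\Gamma$ is a
  T-singularity.
\end{theorem}
\begin{proof}
  Put $\Gamma_0=\Gamma\cap\SL_2(\bC)$, $K=\Gamma/\Gamma_0$, and
  $Y=(\bC^2/\Gamma_0)\times\bC$. Then $X:=\bC^3/G_\Gamma$ equals $Y/K$. The
  cyclic group $K$ acts freely on $Y\setminus\{0\}$, because it acts
  faithfully on the last coordinate $z$ and $\Gamma$ acts freely on
  $\bC^2\setminus\{0\}$. Embed $\bC^2/\Gamma_0$ as a quasi-homogeneous
  hypersurface $F(u_1,u_2,u_3)=0$ in $\bC^3$, in such a way that $F$ and
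  the $u_i$ are eigenvectors for $K$.

  Suppose that $\bC^2/\Gamma$ is a T-singularity. If $K$ is trivial, then
  $X$ is a hypersurface. Otherwise $X$ is defined by the invariant equation
  $u_1u_2=u_3^{dn}$ in the isolated quotient singularity of type
  $\frac1n(1,-1,q,-q)$. In both cases $X$ is smoothable by Lemma
  \ref{l:bertini}.

  Conversely, let $\cO$ be the completed local ring at $0\in X$ of the
  total space of a smoothing. Let $U_j$ be the punctured spectrum of
  $\cO/t^{j+1}$, and $V_0$ that of $\widehat\cO_{Y,0}$. The $K$-torsor
  $V_0\to U_0$ extends uniquely to $K$-torsors $V_j\to U_j$. Since $Y$ is
  Cohen--Macaulay of dimension three, $H^1(V_0,\cO_{V_0})=0$. It follows
  that the rings $H^0(V_j,\cO_{V_j})$ form a compatible system of flat
  deformations of $\widehat\cO_{Y,0}$ over $\bC[t]/t^{j+1}$, with
  $K$-invariants $\cO/t^{j+1}$. Their limit has the form
  \[
    \cO'=\bC[[u_1,u_2,u_3,z,t]]/(F_t),\qquad F_t\equiv F\pmod t,
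  \]
  where we may choose the coordinates and $F_t$ to be eigenvectors for $K$.
  The ring $\cO'$ is normal, since $\cO'/t$ is, and $(\cO')^K=\cO$.

  Let $Z\subset\Spec\cO'$ be the closed set where $K$ does not act freely.
  It meets $t=0$ in at most the closed point, so $\dim Z\leq1$. The ring
  $\cO[t^{-1}]$ is regular. By purity of the branch locus, $\cO'[t^{-1}]$
  is \'etale over it, and so $Z$ consists of at most the closed point.

  If a nontrivial element of $K$ fixed a line in $\bC^3$, then $F_t$ would
  cut out at least a curve of fixed points in the plane spanned by this
  line and the $t$-axis. If $F$ were not $K$-invariant, then $F_t$ would
  vanish on the $t$-axis, which again consists of fixed points. Both are
  impossible. Thus $K$ fixes $F$ and acts freely on $\bC^3\setminus\{0\}$.
  Then $F:\bC^3/K\to\bC$ is a smoothing of $\bC^2/\Gamma$ with
  $\bQ$-Gorenstein total space.
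\end{proof}

For example, let $\Gamma$ be generated by the quaternion group of order
eight and the scalar $\zeta_3$. Then $G_\Gamma$ is non-abelian, and
$\bC^3/G_\Gamma$ is singular along a curve but is not smoothable.

\begin{corollary}\label{c:class}
  Let $G<\SL_3(\bC)$ be finite, and suppose that the singular locus of
  $\bC^3/G$ is irreducible. Then $\bC^3/G$ is smoothable if and only if one
  of the following holds:
  \begin{enumerate}
  \item[(i)] $G$ acts irreducibly;
  \item[(ii)] $G$ is conjugate to a subgroup of $\SL_2(\bC)\times\{1\}$;
  \item[(iii)] $G$ is cyclic of type $\frac1{dn^2}(1,dnq-1,-dnq)$, where
    $d\geq1$, $n\geq2$, and $\gcd(q,n)=1$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Call a line in $\bC^3$ an \emph{axis} if a nontrivial element of $G$
  fixes it pointwise. The singular curves of $\bC^3/G$ correspond to the
  $G$-orbits of axes, so there is at most one such orbit. Suppose that $G$
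  is reducible. If $G$ is abelian, diagonalize it. Every axis is then a
  coordinate axis, and we may assume that no axis lies in the plane $z=0$.
  If $G=G_\Gamma$ is non-abelian, then $[G,G]$ fixes the $z$-axis, so again
  no axis lies in $z=0$. In both cases $G=G_\Gamma$ for a group $\Gamma$
  without pseudo-reflections. Now apply Theorems \ref{t:main1} and
  \ref{t:main3}.
\end{proof}

\appendix
\numberwithin{equation}{section}

\section{The primitive groups (following \cite{YY})}\label{s:app}
The classification of finite subgroups of $\SL_3(\bC)$ goes back to
Blichfeldt; a complete list, with the invariant rings, is given by Yau and
Yu \cite{YY}. We need only the following part of it, and only for Theorem
\ref{t:main1}.

\begin{theorem}[\cite{YY}]
  Up to conjugacy there are eight finite primitive subgroups of
  $\SL_3(\bC)$. Their invariant rings are generated by homogeneous
  polynomials of the following degrees:
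  \[
  \begin{array}{c|l@{\qquad\qquad}c|l}
    |G| & \text{degrees} & |G| & \text{degrees}\\ \hline
    108 & 6,6,9,12,12 & 168 & 4,6,14,21\\
    216 & 6,9,12,12 & 180 & 6,6,12,15\\
    648 & 9,12,18,18 & 504 & 6,12,18,21\\
    60 & 2,6,10,15 & 1080 & 6,12,30,45
  \end{array}
  \]
\end{theorem}

These rings are Gorenstein by \cite{Wat74}, and have embedding codimension
at most two. By a theorem of Serre \cite[Corollary 21.20]{Eis}, a graded
Gorenstein ring of codimension two is a complete intersection. Hence we
have the following consequence, which is also contained in \cite{WR}.

\begin{corollary}\label{c:prim}
  If $G<\SL_3(\bC)$ is finite and primitive, then $\bC^3/G$ is a complete
  intersection in $\bC^4$ or $\bC^5$.
\end{corollary}

\end{document}
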